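\documentclass[12pt,reqno,a4paper]{amsproc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}

\title{A short proof of bounded multiplicity for spherical spaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a spherical scheme for a reductive group scheme $G$ over $\Z$.
Aizenbud and Avni conjectured, and Shechter proved, that the multiplicities in
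the representations $\C[X(F)]$ of $G(F)$ are bounded independently of the
finite field $F$. We give a proof which needs only the basic results of Deligne
and Lusztig, a congruence and a finiteness argument. It uses no character
sheaves, no weights and no classification of characters, and it treats all root
systems and all finite fields at once.
\end{abstract}
\maketitle

\section{Introduction}

A normal variety with an action of a connected reductive group is
\emph{spherical} if, over an algebraic closure of the ground field, a Borel
subgroup has a dense orbit on it. Our aim is a short proof of the following
theorem. It is Conjecture~A of Aizenbud and Avni \cite{AA}, who established it
in type $A$; the general case is due to Shechter \cite{She}.

\begin{mainthm}\label{thm:main}
Let $G$ be a reductive group scheme over $\Z$, and let $X$ be a $G$-scheme whose
fibre $X_{\F_p}$ is a spherical $G_{\F_p}$-variety for every prime $p$. Then
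there is a constant $C$ such that
\[\dim\Hom_{G(F)}(\rho,\C[X(F)])<C\]
for all finite fields $F$ and all irreducible representations $\rho$ of $G(F)$.
\end{mainthm}

As usual, reductive group schemes are smooth with connected fibres, and $X$ is
understood to be of finite type over $\Z$.\footnote{The latter convention is
tacit in \cite{AA,She}. Without it the statement fails for $G=\mathbb G_m^2$:
take the disjoint union, over all $p$, of a toric surface over $\F_p$ with at
least $p$ fixed points.}

We keep the two-step plan of \cite{She}: first bound the multiplicities of
Deligne--Lusztig characters, then pass to irreducible characters by means of
linear combinations with positive coefficients. In \cite{She} the first step
rests on character sheaves and the theory of weights. The second rests on
Lusztig's Jordan decomposition of characters and a case-by-case inspection of
non-abelian Fourier matrices. We replace both arguments.

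For the first step we extend the field until the torus splits. Modulo a prime
$\ell$, the multiplicity of a Deligne--Lusztig character then becomes the trace
of an operator on a module whose rank is at most the number of Borel orbits. A
power of this operator, with exponent independent of $\ell$, is the identity
modulo $\ell$. Letting $\ell$ vary, we find that the multiplicity is a sum of
boundedly many roots of unity.

For the second step we do not construct the positive combinations. The regular
character shows that one exists in every Lusztig series. The multiplicities of
the irreducible characters of a series in its Deligne--Lusztig characters form
an integer matrix, and only finitely many such matrices can occur. Hence the
combinations can be chosen with bounded coefficients. The constant obtained in
this way is computable, but we make no attempt to keep it small.

Several ingredients have precedents. The expectation that base change reduces
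the problem to the principal series is expressed in \cite[\S1.1]{AA}, and the
incidence scheme in our appendix is taken from the same paper.
Lemma~\ref{lem:trace} is a form of the Shintani descent identity of Asai and of
Digne and Michel; see \cite{DM}. Lemma~\ref{lem:order} reflects the degeneration
of the Hecke algebra to the group algebra of the Weyl group when $q\equiv1$,
which Knop applied to Borel orbits in \cite{Knop}. Related Hecke modules are
studied in \cite{MS} and, in connection with distinguished representations, in
\cite{Dagan}. Exact formulas for multiplicities of Deligne--Lusztig characters,
which we do not need, can be found in \cite{Lus,Reeder,Shi}.

\subsection{Notation and Organization}
Section~\ref{sec:DL} carries out the first step. Section~\ref{sec:irr} carries
out the second and deduces Theorem~\ref{thm:main}. Appendix~\ref{app} contains
a routine uniform bound on the number of Borel orbits.

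Until \S\ref{sec:proof}, $G$ is a connected reductive group over $k=\F_q$, of
characteristic $p$, and $X$ is any $G$-variety over $k$. We identify varieties
with their sets of $\bar k$-points, denote the Frobenius map by $\sigma$, and
put $k_n=\F_{q^n}$. The absolute Weyl group is $W$ and the variety of Borel
subgroups is $\cB$. For a $k$-torus $T$, the norm map
$\Nm_n\colon T(k_n)\to T(k)$ is $a\mapsto a\sigma(a)\cdots\sigma^{n-1}(a)$. It
is surjective by Lang's theorem.

The standard inner product of class functions on $G(k)$ is written
$(\cdot,\cdot)$, and $\chi_X(g)=\#\{x\in X(k):gx=x\}$ is the character of
$\C[X(k)]$. Finally, set
\[\beta(G,X)=\sup_{n\ge1}\ \#\bigl(G(k_n)\backslash(X(k_n)\times\cB(k_n))\bigr).\]
If a Borel subgroup $B$ is defined over $k_n$, then
$\cB(k_n)=G(k_n)/B(k_n)$, so the $n$-th term is the number of $B(k_n)$-orbits
on $X(k_n)$.

\section{Bounds on multiplicities of Deligne--Lusztig characters}\label{sec:DL}

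\begin{propo}\label{prop:DL}
For every maximal torus $T\subseteq G$ defined over $k$ and every
$\theta\in\Irr(T(k))$,
\[\abs{(R_T^G(\theta),\chi_X)}\le\beta(G,X).\]
\end{propo}

Fix $T$ and $\theta$, and assume that $\beta=\beta(G,X)$ is finite. Choose a
Borel subgroup $B=TU$ with unipotent radical $U$, and choose $d$ such that $T$
splits over $k_d$. All Borel subgroups containing $T$ are then defined over
$k_d$. Put
\[E=d\cdot\beta!\cdot\abs{T(k)},\qquad \cO=\Z[e^{2\pi i/E}].\]

We recall the definition of $R_T^G(\theta)$; see \cite[\S\S7.1--7.2]{Carter} or
\cite{DL}. The group $\Gamma=G(k)\times T(k)$ acts on
\[Y=\{y\in G: y^{-1}\sigma(y)\in U\}\]
by $(g,t)y=gyt^{-1}$. For $\gamma\in\Gamma$, the Lefschetz number
$L(\gamma)=\sum_i(-1)^i\Tr(\gamma,H^i_c(Y,\Q_\ell))$ is an integer independent
of the prime $\ell\ne p$ \cite[Proposition~3.3]{DL}. The virtual character
$R_T^G(\theta)$ is given by
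$g\mapsto\abs{T(k)}^{-1}\sum_{t\in T(k)}\theta(t)L(g,t)$. The integer to be
bounded is therefore
\begin{equation}\label{eq:m}
m=(R_T^G(\theta),\chi_X)
 =\frac1{\abs\Gamma}\sum_{(g,t)\in\Gamma}\theta(t)\,\chi_X(g)\,L(g,t).
\end{equation}
If $d\mid n$, then $\sigma^n$ preserves $Y$ and commutes with $\Gamma$, and we
put
\[L_n(\gamma)=\#\{y\in Y:\sigma^n(y)=\gamma y\}.\]

\begin{lem}\label{lem:lefschetz}
For every prime $\ell\ne p$ there is a multiple $n$ of $d$ such that
$q^n\equiv1\pmod\ell$ and $L_n(\gamma)\equiv L(\gamma)\pmod\ell$ for all
$\gamma\in\Gamma$.
\end{lem}

\begin{proof}
The map $\gamma^{-1}\sigma^n$ is the Frobenius map of a $k_n$-structure on $Y$.
By the Grothendieck trace formula,
\[L_n(\gamma)=\sum_i(-1)^i\Tr\bigl((\sigma^n)^*\gamma,H^i_c(Y,\Q_\ell)\bigr),\]
where $\gamma$ acts on cohomology by $(\gamma^{-1})^*$. Both $\Gamma$ and
$(\sigma^d)^*$ act by automorphisms on the lattice
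$\Lambda=\bigoplus_iH^i_c(Y,\Z_\ell)/\text{torsion}$. As $\Lambda/\ell\Lambda$
is finite, $(\sigma^n)^*$ is the identity on it for all sufficiently divisible
$n$. Any such $n$ which is divisible by $\ell-1$ will do.
\end{proof}

Next we interpret the sum \eqref{eq:m}, with $L_n$ in place of $L$, as a trace.
Let $n$ be a multiple of $d$ and write $K=k_n$. Extend $\theta\circ\Nm_n$ to a
character $\lambda$ of $B(K)$ which is trivial on $U(K)$. Note that
$\lambda\circ\sigma=\lambda$ on $T(K)$.

The group $G(K)$ and the map $\sigma$ act on the free module $\cO[X(K)]$ by
permuting its basis $X(K)$, and $\sigma g=\sigma(g)\sigma$ as operators. Put
\[V=\{v\in\cO[X(K)]: bv=\lambda(b)^{-1}v\text{ for all }b\in B(K)\}.\]
This module is free of rank at most $\beta$. Indeed, it has one basis vector for
each orbit $B(K)x$ such that $\lambda$ is trivial on the stabilizer $B(K)_x$,
namely
\begin{equation}\label{eq:basis}
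\sum_{b\in B(K)/B(K)_x}\lambda(b)\,bx .
\end{equation}
Define
\[S=\sum_{u\in U(K)}u,\qquad A=S\sigma.\]
The operator $\sigma$ preserves the $\lambda^{-1}$-eigenspace of $T(K)$, and $S$
commutes with $T(K)$ and takes values in the $U(K)$-invariants. Hence $A$
preserves $V$.

\begin{lem}\label{lem:trace}
We have $\displaystyle\Tr(A,V)=\frac1{\abs\Gamma}\sum_{(g,t)\in\Gamma}
\theta(t)\,\chi_X(g)\,L_n(g,t)$.
\end{lem}

\begin{proof}
Let $\Omega=\{(x,b)\in X\times B: b\sigma(x)=x\}$, and let $\Omega(K)$ be the
set of its $\sigma^n$-fixed points. The element
$e=\abs{B(K)}^{-1}\sum_{b\in B(K)}\lambda(b)b$ projects $\C[X(K)]$ onto
$V\otimes_\cO\C$, and $A=\abs{U(K)}\,e\sigma$ on this subspace. Since $b\sigma$
permutes the basis $X(K)$, we get
\begin{equation}\label{eq:omega}
\Tr(A,V)=\abs{U(K)}\Tr\bigl(e\sigma,\C[X(K)]\bigr)
=\frac1{\abs{T(K)}}\sum_{(x,b)\in\Omega(K)}\lambda(b).
\end{equation}
To evaluate the sum, consider the map
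\[\pi\colon X(k)\times Y\times T\to\Omega,\qquad
\pi(x,y,a)=\bigl(h^{-1}x,\ h^{-1}\sigma(h)\bigr),\quad\text{where }h=ya.\]
Here $h^{-1}\sigma(h)=a^{-1}\cdot y^{-1}\sigma(y)\cdot\sigma(a)$ lies in $B$,
and its $T$-component is $a^{-1}\sigma(a)$.

Let $(x',b)\in\Omega$. By Lang's theorem we may write $b=h^{-1}\sigma(h)$ with
$h\in G$, and the $T$-component of $b$ as $a^{-1}\sigma(a)$ with $a\in T$. The
elements $h$ and $a$ are unique up to left multiplication by $G(k)$ and $T(k)$
respectively, and every choice gives $hx'\in X(k)$ and $ha^{-1}\in Y$. Thus
$\pi$ is onto, and its fibres are the orbits of the free action
$(g,t)(x,y,a)=(gx,gyt^{-1},ta)$ of $\Gamma$.

As $\pi$ commutes with $\sigma^n$, the point $\pi(x,y,a)$ lies in $\Omega(K)$
exactly when
\[x=gx,\qquad\sigma^n(y)=gyt^{-1},\qquad\sigma^n(a)=ta\]
for some $(g,t)\in\Gamma$, which is then unique. For a given $(g,t)$, these
three equations have $\chi_X(g)$, $L_n(g,t)$ and $\abs{T(K)}$ solutions
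respectively, the last by Lang's theorem. For each solution,
$\Nm_n(a^{-1}\sigma(a))=a^{-1}\sigma^n(a)=t$, so that
$\lambda(h^{-1}\sigma(h))=\theta(t)$. Consequently
\[\abs\Gamma\sum_{(x,b)\in\Omega(K)}\lambda(b)
=\abs{T(K)}\sum_{(g,t)\in\Gamma}\theta(t)\,\chi_X(g)\,L_n(g,t),\]
and the lemma follows from \eqref{eq:omega}.
\end{proof}

\begin{lem}\label{lem:order}
Let $\ell$ be an odd prime which divides $q^n-1$ but not $\abs{T(k)}$. Then
$A^E$ is the identity on $V/\ell V$.
\end{lem}

\begin{proof}
Let $P=\{t\in T:t^\ell=1\}$. This $\ell$-group is stable under $\sigma$ and
under $N_G(T)$. It lies in $T(K)$ because $T$ splits over $K$, and $\lambda$ is
trivial on it because $\ell\nmid\abs{T(k)}$. No root $\alpha$ is trivial on $P$,
since $\alpha(\alpha^\vee(\zeta))=\zeta^2\ne1$ for $\zeta\in K^\times$ of order
$\ell$.

Let $U'$ and $U''$ be the unipotent radicals of two Borel subgroups containing
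$T$, and let $v\in\cO[X(K)]$ be fixed by $P$ and by $U''(K)$. We claim that
\begin{equation}\label{eq:key}
\sum_{g\in U'(K)}Sgv\equiv Sv\pmod\ell.
\end{equation}
By the Bruhat decomposition, any $g\in G(K)$ can be written as $u\nu u''$ with
$u\in U(K)$, $\nu\in N_G(T)(K)$ and $u''\in U''(K)$. Then $Sgv=S\nu v$. This
vector is fixed by $P$, since $P$ commutes with $S$ and is normalized by $\nu$.
For $t\in P$ we therefore have
\[S\,tgt^{-1}v=tSgv=Sgv.\]
So the summand in \eqref{eq:key} is constant on the orbits of $P$ acting on
$U'(K)$ by conjugation. As $U'$ is a product of root subgroups, the only fixed
point of this action is $1$. All other orbits have size divisible by $\ell$,
which proves the claim.

Now let $v\in V$. We show by induction on $j\ge1$ that
$A^jv\equiv S\sigma^jv\pmod\ell$, the case $j=1$ being the definition of $A$.
The vector $\sigma^{j+1}v$ is fixed by $P$ and by $\sigma^{j+1}(U)(K)$. Hence
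\eqref{eq:key}, with $U'=\sigma(U)$ and $U''=\sigma^{j+1}(U)$, gives
\[A^{j+1}v\equiv S\sigma S\sigma^jv
=\sum_{g\in\sigma(U)(K)}Sg\,\sigma^{j+1}v\equiv S\sigma^{j+1}v\pmod\ell.\]

Finally, $\sigma^d$ preserves $B(K)$ and $\lambda$. It therefore permutes the
basis vectors \eqref{eq:basis}, of which there are at most $\beta$, up to
factors which are $\abs{T(k)}$-th roots of unity. By the choice of $E$, it
follows that $\sigma^E=1$ on $V$. Thus
\[A^Ev\equiv Sv=q^{n\dim U}v\equiv v\pmod\ell.\]
Since $V\cap\ell\,\cO[X(K)]=\ell V$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:DL}]
Let $\Sigma\subseteq\cO$ be the finite set of sums of at most $\beta$ roots of
unity of order dividing $E$. Let $\ell$ be an odd prime not dividing
$p\abs\Gamma$, let $\mathfrak l$ be a maximal ideal of $\cO$ containing $\ell$,
and take $n$ as in Lemma~\ref{lem:lefschetz}. By that lemma, \eqref{eq:m} and
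Lemma~\ref{lem:trace},
\[m\equiv\Tr(A,V)\pmod{\mathfrak l}.\]
By Lemma~\ref{lem:order}, the eigenvalues of $A$ on $V/\mathfrak lV$ are roots
of $z^E-1$, a polynomial which splits over $\cO$. So $m$ is congruent modulo
$\mathfrak l$ to an element of $\Sigma$.

The set $\Sigma$ does not depend on $\ell$. Hence, for some $s\in\Sigma$, the
difference $m-s$ lies in infinitely many maximal ideals of $\cO$. This forces
$m=s$, and so $\abs m\le\beta$.
\end{proof}

\section{Bounds on multiplicities of irreducible characters}\label{sec:irr}

\subsection{Positivity}
The next statement holds for any representation of $G(k)$, and does not involve
$X$.

\begin{propo}\label{prop:pos}
For each integer $\omega\ge1$ there is a number $M_\omega$ with the following
property. If $G$ is a connected reductive group over a finite field $k$ with
$\abs W=\omega$, and $\chi$ is the character of a representation of $G(k)$,
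then
\[(\rho,\chi)\le M_\omega\cdot\max_{T,\theta}\abs{(R_T^G(\theta),\chi)}
\qquad\text{for all }\rho\in\Irr(G(k)).\]
\end{propo}

Recall that two pairs $(T,\theta)$ and $(T',\theta')$ are \emph{geometrically
conjugate} if $(T,\theta\circ\Nm_n)$ and $(T',\theta'\circ\Nm_n)$ are
$G(k_n)$-conjugate for some $n$, and hence for all multiples of $n$. We use
three standard facts.

\begin{theo}[Deligne--Lusztig {\cite[Theorem~6.8, Corollary~6.3,
Proposition~7.5]{DL}}]\label{thm:DL}\leavevmode
\begin{enumerate}
\item The virtual character $R_T^G(\theta)$ depends only on the
$G(k)$-conjugacy class of $(T,\theta)$, and
$(R_T^G(\theta),R_T^G(\theta))\le\abs W$.
\item If $(T,\theta)$ and $(T',\theta')$ are not geometrically conjugate, then
no irreducible character occurs in both $R_T^G(\theta)$ and $R_{T'}^G(\theta')$.
\item The regular character $\sum_{\rho\in\Irr(G(k))}\rho(1)\rho$ is a linear
combination of the $R_T^G(\theta)$.
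\end{enumerate}
\end{theo}

\begin{proof}[Proof of Proposition~\ref{prop:pos}]
Let $\mathcal D$ be the set of integer matrices $D$ such that
\begin{itemize}
\item $D$ has at most $\omega^2$ rows, at most $\omega^3$ columns, and entries
of absolute value at most $\omega$;
\item there is a real row vector $y$ for which all entries of $yD$ are at
least $1$.
\end{itemize}
This is a finite set depending only on $\omega$. Choose one such vector $y_D$
for each $D\in\mathcal D$, and let $M_\omega=\max_{D}\|y_D\|_1$.

By Theorem~\ref{thm:DL}(3), the given character $\rho$ occurs in some
$R_T^G(\theta)$. Let $R_1,\dots,R_r$ be the distinct Deligne--Lusztig characters
coming from the geometric conjugacy class of $(T,\theta)$. Let
$\rho=\rho_1,\dots,\rho_s$ be the irreducible characters which occur in at least
one of them. We check that the matrix $D=\bigl((R_i,\rho_j)\bigr)_{i,j}$ belongs
to $\mathcal D$.

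There are at most $\omega$ classes of maximal $k$-tori under $G(k)$-conjugation
\cite[Corollary~1.14]{DL}. On each such torus, a geometric class contains at
most $\omega$ characters: their compositions with a suitable norm map lie in a
single Weyl group orbit, and the norm map is onto. Thus $r\le\omega^2$. By
Theorem~\ref{thm:DL}(1), the squares of the entries in each row of $D$ sum to at
most $\omega$. So the entries are bounded by $\omega$, and $s\le\omega^3$.

Now project the identity of Theorem~\ref{thm:DL}(3) orthogonally onto the span
of $\rho_1,\dots,\rho_s$. By Theorem~\ref{thm:DL}(2), we obtain
\[\sum_j\rho_j(1)\rho_j=\sum_iy_iR_i\]
for some $y_i\in\C$, which may be replaced by their real parts. This says that
$yD=(\rho_1(1),\dots,\rho_s(1))$. Hence $D\in\mathcal D$.

The column vector $\mu=\bigl((\rho_j,\chi)\bigr)_j$ has non-negative entries,
and $D\mu=\bigl((R_i,\chi)\bigr)_i$. Therefore
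\[(\rho,\chi)\le\sum_j\mu_j\le y_DD\mu\le M_\omega\cdot\max_i\abs{(R_i,\chi)}.
\qedhere\]
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The root datum of a reductive group scheme is locally constant on the base, so
the Weyl groups of all geometric fibres of $G$ have the same order $\omega$. By
Lemma~\ref{lem:orbits} below, there is a constant $c$ with
$\beta(G_F,X_F)\le c$ for every finite field $F$. Propositions~\ref{prop:DL}
and~\ref{prop:pos} now give
\[\dim\Hom_{G(F)}(\rho,\C[X(F)])\le M_\omega\,\beta(G_F,X_F)\le M_\omega\,c\]
for all $F$ and $\rho$. Take $C=M_\omega c+1$.
\end{proof}

\appendix
\section{Counting Borel orbits}\label{app}

Let $G$ and $X$ be as in Theorem~\ref{thm:main}. Let $\cB$ be the scheme of
Borel subgroups of $G$, which is projective over $\Z$
\cite[Exp.~XXII, 5.8.3]{SGA3}. Sphericity enters only through the following
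fact: over an algebraically closed field of any characteristic, a Borel subgroup
has finitely many orbits on a spherical variety (Brion, Vinberg; see
\cite[\S2]{Knop}).

\begin{lem}\label{lem:orbits}
There is a constant $c$ such that, for every finite field $F$, the group $G(F)$
has at most $c$ orbits on $X(F)\times\cB(F)$.
\end{lem}

\begin{proof}
Let $\delta$ be the relative dimension of $G$, and consider the finite type
$\Z$-scheme
\[I=\{(g,z)\in G\times(X\times\cB):gz=z\}.\]
By Burnside's lemma, the number of orbits in question is
$\abs{I(F)}/\abs{G(F)}$.

Over $\overline\F_p$, the group $G$ has finitely many orbits on $X\times\cB$.
The part of $I$ lying over any one of them has dimension $\delta$, this being
the dimension of the orbit plus that of a stabilizer. So
$\dim I_{\F_p}\le\delta$ for all $p$.

It follows that $\abs{I(F)}\le c_0\abs F^\delta$, with $c_0$ independent of $F$.
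Indeed, by Noether normalization, $I$ is covered by finitely many integral
affine subschemes, each admitting a finite surjective map to an affine space
over some $\F_p$ or some $\Z[1/N]$. These affine spaces have relative dimension
at most $\delta$, and the fibres of a finite map have bounded cardinality.

On the other hand, by Lang's theorem $G_F$ has a Borel subgroup $TU$ defined
over $F$. The corresponding big cell has $\abs F^{2\dim U}\abs{T(F)}$ rational
points, and $\abs{T(F)}\ge(\abs F-1)^{\dim T}$. Hence
$\abs{G(F)}\ge(\abs F/2)^\delta$, and we may take $c=2^\delta c_0$.
\end{proof}

\end{document}
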